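# Scaling and feedback in the democracy and dictatorship models of financial markets beyond the average-rate approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady states of the democracy and dictatorship models of herding with size-dependent rates, keeping the coupling between group size and character that earlier treatments averaged out. We prove that steady states exist and that each has size exponent $5/2-\delta$, for every $\delta\ge0$. For mirror-symmetric states we also find the feedback on the average investment rate $\bar a$ when the range $R$ of character changes is small. In the democracy model $\bar a$ is of order $R$, and there is a transition at $\delta=1/2$, where the size cut-off changes from $R^{-2}$ to $R^{-1/\delta}$. In the dictatorship model the agents collect in two boundary layers, and $1/2-\bar a$ is asymptotic to an explicit multiple of $R^{2/3}$.

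## I. INTRODUCTION

Herding is one of the simplest explanations of the fat tails of price returns, since returns inherit the size distribution of the groups that trade. Cont and Bouchaud [1] took these groups to be percolation clusters. Eguíluz and Zimmermann [2] let them merge and dissolve at fixed rates. This gives the size exponent $5/2$ [3], which becomes $5/2-\delta$ when the rates are damped by a power $\delta$ of the size [4]. D'Hulst and Rodgers [5] let the dynamics generate the investment rate, by giving each group a character that is averaged (democracy) or copied (dictatorship) in a merger. Treating size and character as independent, they argued that the first rule leads to consensus and the second to two extreme populations. Their simulations showed a consensus peak with width of order $R$.

Zheng, Rodgers, Hui and D'Hulst [6] combined these extensions. They replaced the character-dependent rates by an average $\bar a$ and obtained the exponent $5/2-\delta$ for $0\le\delta\le1$. From simulations they concluded that scaling fails for $\delta>1$ and that the democracy model has a transition near $\delta=1$. The value of $\bar a$ was only measured. Later analyses of merging and shattering [7–10] concern groups without a character, and Ref. [11] averages over the character. To our knowledge the coupled problem has not been solved.

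Here we treat the master equation for size and character jointly, with no further approximation. We prove the exponent $5/2-\delta$ for all $\delta\ge 0$, including the regime in which it was thought to fail. We then derive the small-$R$ behavior of $\bar a$, of the size cut-off and of the character distribution.

Section II sets up the master equation and proves the results, first for the group sizes and then for the characters in each model. Section III discusses the dependence of $\bar a$ on $\delta$, states what remains open, and gives a summary.

## II. THE MODELS

### A. Master equation

Each of $N$ agents belongs to a group, whose members share a character $p\in[0,1]$. In one step two agents are drawn at random. Let their groups have sizes $i,j$ and characters $p,p'$.

- With probability $|p-p'|$ the first group trades. It then dissolves with probability $i^{-\delta}$, and each released agent draws a new character uniformly from $[p-R,p+R]$, where $0<R<1/2$.
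- If there is no trade, the groups merge with probability $(ij)^{-\delta}$. The new character is $(p+p')/2$ in the democracy model and $p$ in the dictatorship model.

References [5,6] do not specify what happens to a character that leaves $[0,1]$. We reflect it at the endpoint. The redrawing kernel $P$ is then symmetric. Its density lies between $1/(2R)$ and $1/R$ for $|p-p'|<R$, and vanishes otherwise.

Put $x=p-\frac12\in I=[-\frac12,\frac12]$ and $K(x,y)=1-|x-y|$. For a measure $\mu$ we write $|\mu|$ for its mass, $\hat\mu=\mu/|\mu|$, $\mu[\phi]=\int\phi\,d\mu$ and $K\mu(x)=\int K(x,y)\mu(dy)$. Mergers are described by

$$B(\mu,\nu)[\phi]=\iint K(x,y)\,\phi^*(x,y)\,\mu(dx)\nu(dy),$$

where $\phi^*=\phi(\frac{x+y}2)$ for democracy and $\phi^*=\frac12(\phi(x)+\phi(y))$ for dictatorship.

Let $n_s(dx)$ be the number of groups of size $s$ and character in $dx$, divided by $N$. Define

$$u_s=s^{1-\delta}n_s,\qquad U=\sum_s u_s,\qquad M=\sum_s su_s,\qquad Q=\sum_s s^\delta u_s .$$

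Thus $Q$ is the character distribution of the agents, $|Q|=1$, and $\sigma:=|U|\le1$. An agent at $x$ trades at rate $A(x)=\int|x-y|\,Q(dy)$, and $\bar a=Q[A]$. With time in units of $N$ steps, the infinite-population master equation is

$$\partial_t n_s=\sum_{i+j=s}B(u_i,u_j)-Du_s+\mathbf 1_{s=1}S,\qquad D=A+2KU,\quad S=P(AM).\tag{1}$$

The equations of Ref. [6] result from replacing $A$ by $\bar a$ and $K$ by $1-\bar a$.

A *steady state* is a nonnegative time-independent solution with $|Q|=1$ and $|S|<\infty$. It is *symmetric* if it is invariant under $x\mapsto-x$. The uniform initial condition of Ref. [6] has this symmetry, and so does Eq. (1).

In a steady state $Q$ is not a point mass, since otherwise $S=0$ and (1) gives $u_s=0$ for all $s$. Hence $a:=\min A>0$ and $|M|<\infty$. We put $\varepsilon=a/\sigma$. With $G(z)=\sum z^su_s$, summing (1) gives

$$DG=B(G,G)+zS,\qquad DU=B(U,U)+S,\qquad DM=2B(U,M)+S.\tag{2}$$

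We shall use four elementary facts. Two independent samples from a law on $I$ have mean distance at most $1/2$, so

$$\mu[K\mu]\ge\tfrac12|\mu|^2.\tag{3}$$

For symmetric $\mu$ we have $\int|x-y|\,\mu(dy)=\int\max(|x|,|y|)\,\mu(dy)$. In a symmetric state, therefore, $a=Q[|x|]$ and

$$\max(a,|x|)\le A\le a+|x|,\qquad a\le\bar a\le2a,\qquad \tfrac12|\mu|\le K\mu\le|\mu|.\tag{4}$$

For symmetric $\mu,\nu$,

$$B(\mu,\nu)(|x|>t/2)\ge\tfrac14\,\mu(|x|>t)\,|\nu|.\tag{5}$$

For democracy this follows by keeping only pairs of equal sign, and for dictatorship it follows from (4). Finally,

$$B(\mu,\nu)[\phi]\le\tfrac12\big(\mu[\phi K\nu]+\nu[\phi K\mu]\big),\tag{6}$$

for convex $\phi$ in the democracy model and for all $\phi$ in the dictatorship model.

Throughout, $\delta\ge0$ is fixed. Positive constants $c,C$ may depend on $\delta$, and $f\asymp g$ means $cg\le f\le Cg$.

### B. Group size distribution

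**Theorem 1.** *In both models, for all $\delta\ge0$ and $0<R<1/2$, a symmetric steady state exists. For every steady state, symmetric or not, there are $s_c\in(0,\infty)$ and an almost everywhere positive $n_*\in L^1(I)$ such that*

$$n_s=s^{-(5/2-\delta)}e^{-s/s_c}\big(n_*+O(1/s)\big)\quad\text{in }L^1(I).$$

We first prove two estimates. Both remain valid, with the same proofs and uniform constants, if a number $\zeta\in[0,1]$ is added to $A$. Lemma 1 also remains valid if mergers beyond a given size are forbidden.

**Lemma 1.** *Let $z_*=1+\varepsilon^2/(8+4\varepsilon)$. Then $\sum_s(z_*^s-1)|u_s|\le a/2$. Consequently $\varepsilon\le C$, and $\varepsilon\to0$ whenever $a\to0$.*

*Proof.* Let $z>1$, $\phi_s=z^s-1$ and $w=\sum_{s\le L}\phi_s|u_s|$. Multiply (1) by $\phi_s$, integrate, and sum over $s\le L$. Since $\phi_{i+j}=\phi_i+\phi_j+\phi_i\phi_j$,

$$\sum_{s\le L}\phi_su_s[A]\le w^2+(z-1)|S|.$$

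Now $|S|\le u_1[A]+2\sigma^2$, so $aw\le w^2+(z-1)\sigma(a+2\sigma)$. This excludes $w=a/2$ for $z<z_*$. As $w$ is continuous in $z$ and vanishes at $z=1$, the bound follows. The consequences follow from $1=|Q|\le\frac a2\sup_s s^\delta/(z_*^s-1)$. ∎

**Lemma 2.** *In a symmetric steady state, $\hat U(|x|>t)\le8\varepsilon+16a/t$ and $a\ge cR$.*

*Proof.* Equation (1) gives $DQ\ge B(U,Q)$. By (4), (5) and Markov's inequality,

$$\tfrac14U(|x|>t)\le Q[A]+2\sigma Q(|x|>t/2)\le2a+4\sigma a/t.$$

Suppose that $a/R\to0$ along a sequence, so that $\varepsilon\to0$. For $t=\sqrt{a\min(R,\sigma)}$ we have $\hat U(|x|>t)\to0$. Then $S=DU-B(U,U)$ gives

$$S(|x|\le t)\ge(\tfrac12-o(1))\sigma^2,\qquad S(t<|x|\le2t)=o(\sigma^2).$$

However, each $P(y,\cdot)$ is supported on an interval of length at least $R>4t$. If this interval meets $[-t,t]$, it contains $(t,2t)$ or $(-2t,-t)$. Hence $S(t<|x|\le2t)\ge\frac14S(|x|\le t)$, a contradiction. ∎

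*Proof of Theorem 1.*

**Existence.** We use a fixed-point argument of the kind in Ref. [12]. Add $\zeta>0$ to $A$ and forbid mergers beyond size $L$. Let $F$ be the resulting right side of (1). It conserves $|Q|$, and its loss rates are at most $4L$. So $n\mapsto n+F(n)/(4L)$ is a weakly continuous self-map of the compact convex set of symmetric $(n_1,\dots,n_L)$ with $|Q|=1$. The Schauder–Tychonoff theorem gives a zero of $F$.

Since $\varepsilon\ge a\ge\zeta$, Lemma 1 bounds an exponential moment in $s$ uniformly in $L$. We can thus let $L\to\infty$ along a subsequence. Lemma 2 now gives $a\ge cR$ uniformly in $\zeta$, and we let $\zeta\to0$ in the same way.

**Positivity.** Take any steady state. The measure $S$ has a density, hence so does each $u_s$, and so $S=P(AM)$ is continuous. Since $AM\ge AS/D$, positivity of $S$ at a point implies positivity within distance $R$ of it. Thus $\min_IS>0$.

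Let $\rho$ be the radius of convergence of $G$ in $L^1$. Lemma 1 gives $\rho>1$. By (2), (3) and $D\le3$, we have $z|u_1|\le|G(z)|\le6$ for $0<z<\rho$. Hence $\rho<\infty$, and the series converges absolutely for $|z|\le\rho$.

**Asymptotics.** We adapt the Drmota–Lalley–Woods method [13], whose version for sequence spaces is in Ref. [14]. Write $G=\Phi(z,G)$, with

$$\Phi=\frac{zS+B(G,G)}D\quad\text{(democracy)},\qquad\Phi=\frac{zS}{D-KG}\quad\text{(dictatorship)}.$$

In the second case $D-KG(\rho)$ is Lipschitz and nonnegative, with integrable reciprocal $G(\rho)/(\rho S)$. It therefore has no zero. (A similar argument is used for quadratic vector equations [15].) So in both cases $\Phi$ is analytic near $(z,G(z))$ for $|z|\le\rho$.

The derivative $\mathcal L_z=\partial_G\Phi(z,G(z))$ acts by

$$\mathcal L_zf=\frac{2B(G(z),f)}D\qquad\text{or}\qquad\mathcal L_zf=\frac{zS\,Kf}{(D-KG(z))^2}.$$

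Both are compact integral operators on $L^1$. For the first, $f\mapsto B(g,f)$ has norm at most $\|g\|_1$, and has a continuous kernel when $g$ is continuous with support inside $I$. For $0<z\le\rho$ the kernels are nonnegative, and positive near the diagonal of the open square, so $\mathcal L_z$ is irreducible. The spectral radius $\Lambda(z)$ of such an operator is a positive, algebraically simple eigenvalue, with almost everywhere positive right and left eigenfunctions [16].

For $0<z<\rho$, pairing $G'=\mathcal L_zG'+\partial_z\Phi$ with the left eigenfunction gives $\Lambda(z)<1$. By continuity $\Lambda(\rho)\le1$. If $\Lambda(\rho)<1$, the implicit function theorem would continue $G$ past $\rho$, contradicting Pringsheim's theorem for $\sum z^s|u_s|$. So $\Lambda(\rho)=1$. Let $\psi,\psi^*$ be the right and left eigenfunctions of $\mathcal L_\rho$.

If $|z|=\rho$ and $z\ne\rho$, then $G(z)$ is almost everywhere smaller in modulus than $G(\rho)$, because $u_1,u_2>0$. The kernel of $\mathcal L_z$ is then strictly smaller in modulus than that of $\mathcal L_\rho$ wherever the latter is positive. Pairing with $\psi^*$ excludes a nonzero solution of $\mathcal L_zf=f$. By the Fredholm alternative, $G$ is analytic at $z$.

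Near $\rho$ write $G=G(\rho)+\tau\psi+g$ with $\langle\psi^*,g\rangle=0$. Since $\langle\psi^*,\partial_z\Phi\rangle>0$, the equation $G=\Phi$ determines $(z,g)$ analytically in $\tau$, with $g=O(\tau^2)$ and

$$z=\rho-\frac{\langle\psi^*,\partial_G^2\Phi(\psi,\psi)\rangle}{2\langle\psi^*,\partial_z\Phi\rangle}\,\tau^2+O(\tau^3).$$

The fraction is positive. So $G$ is an analytic function of $\sqrt{1-z/\rho}$. Its linear term is a negative multiple of $\psi$, because $G$ increases on $(0,\rho)$. Singularity analysis [17], whose contour proof applies unchanged to $L^1$-valued functions, gives $u_s=\rho^{-s}s^{-3/2}(n_*+O(1/s))$, with $n_*$ a positive multiple of $\psi$. Set $s_c=1/\ln\rho$. ∎

The remaining results need one more comparison.

**Lemma 3.** *Let $\theta\ge0$ and $Q_\theta=\sum s^\theta u_s$. In a symmetric steady state, $\hat Q_\theta[\phi]\le C_\theta\hat U[\phi]$ for every bounded $\phi\ge0$ to which (6) applies.*

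*Proof.* Sum (1) over $s\ge2$ with weight $s^\theta$. Using (6) and $(i+j)^\theta\le\frac32i^\theta+C_\theta j^\theta$, we get

$$2(Q_\theta-u_1)[\phi KU]\le\tfrac32Q_\theta[\phi KU]+C_\theta U[\phi KQ_\theta].$$

By (4), $\frac\sigma4Q_\theta[\phi]\le(2+C_\theta)|Q_\theta|\,U[\phi]$. ∎

### C. Character distribution in the democracy model

Define $g_s$ and $h_s$ by

$$g(z)=\sum_s g_sz^s=1-\sqrt{1-z},\qquad h(z)=\sum_s h_sz^s=\frac{2z}{3+\sqrt{1-z}}.$$

**Theorem 2.** *For any symmetric steady states of the democracy model, the following hold as $R\to0$.*

*(a) $\bar a\asymp R$.*

*(b) The cut-off satisfies*

$$s_c\asymp\begin{cases}R^{-2},&\delta<1/2,\\ (R\ln R)^{-2},&\delta=1/2,\\ R^{-1/\delta},&\delta>1/2.\end{cases}$$

*Moreover $|u_s|/\sigma\to g_s$ for each $s$, and $\sum_{j>s}|u_j|\sim\sigma(\pi s)^{-1/2}$ whenever $s\to\infty$ with $s/s_c\to0$.*

*(c) The character variance of all agents, relative to that of the isolated agents, converges:*

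$$\frac{Q[x^2]}{\hat n_1[x^2]}\to\Theta(\delta)=\begin{cases}\sum s^\delta h_s\big/\sum s^\delta g_s,&\delta<1/2,\\ 2/9,&\delta\ge1/2.\end{cases}$$

*On $[0,\frac12]$ the function $\Theta$ decreases strictly from $2/3$ to $2/9$, and it has a nonzero left slope at $\delta=1/2$.*

*Proof.* It suffices to work along a subsequence of an arbitrary sequence of states. Put

$$\xi=x/a,\quad r=R/a,\quad\alpha=A/a,\quad k=K\hat U,\quad Y=a(M-U)/\sigma^2 .$$

Then $r\le C$ by Lemma 2, $\frac12\le k\le1$, and $\max(1,|\xi|)\le\alpha\le1+|\xi|$. Equations (2) become

$$(\varepsilon\alpha+2k)Y=B(\hat U,2Y+\varepsilon\hat U),\tag{7}$$

$$2k\hat U=B(\hat U,\hat U)+\varepsilon(P-1)(\alpha\hat U)+P(\alpha Y).\tag{8}$$

Taking masses gives $Y[\alpha]=\hat U[k]\in[\frac12,1]$. Let $H=\hat U+Y$, so that $|H|\le2$.

**Step 1: tails when $a\to0$.** Here $\varepsilon\to0$, so $\hat U$ is tight in $\xi$ by Lemma 2.

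For large $t$, let $\chi$ be the piecewise linear function of $|\xi|$ that rises from $0$ at $t/2$ to $1$ at $t$. Then $\alpha|P\chi-\chi|\le C\,\mathbf 1_{|\xi|>t/4}$. Testing (8) with $\chi$ gives

$$(\alpha Y)(|\xi|>2t)\le C\,\hat U(|\xi|>t/4).$$

So $\alpha Y$ is tight as well, and $|Y|$ is bounded below.

Let $\gamma(t)=\min(t,1/\varepsilon)$. For $|\xi|\ge1$ we have $\alpha/(\varepsilon\alpha+2k)\asymp\gamma(|\xi|)$. By (5) and (7),

$$(\alpha Y)(|\xi|>t/2)\ge c\,\gamma(t)\,\hat U(|\xi|>t).$$

Also $(\alpha Y)(|\xi|>t)\ge t\,Y(|\xi|>t)$. Hence, uniformly along the sequence,

$$\gamma(t)\,H(|\xi|>t)\to0\quad\text{as }t\to\infty.\tag{9}$$

Now take $\phi(\xi)=(e^{\sqrt{|\xi|}}-e^{\sqrt{t_0}})_+$ with $t_0$ large. If $|\xi'|\le|\xi|$, the midpoint of $\xi$ and $\xi'$ has modulus at most $|\xi|$, and at most $\frac34|\xi|$ unless $|\xi'|>|\xi|/2$. Thus

$$B(H,H)[\gamma\phi]\le2\int\Big\{2|\xi|\,\phi(\tfrac34\xi)+\gamma(|\xi|)\,\phi(\xi)\,H(|\xi'|>|\xi|/2)\Big\}H(d\xi)\le\eta H[\phi].$$

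Here $\eta\to0$ as $t_0\to\infty$, by (9) and $\phi(\frac34\xi)\le e^{\sqrt{3|\xi|/4}-\sqrt{|\xi|}}\phi(\xi)$. Equation (7) then gives $(\alpha Y)[\phi]\le C\eta H[\phi]$.

Reflection can only decrease $|\xi|$. We use a Lipschitz bound within distance $r$ of the corners of $\phi$, and $(e^{\sqrt t})''\le e^{\sqrt t}/(4t)$ beyond them. This gives

$$P\phi\le C\phi+C_0r,\qquad\alpha(P\phi-\phi)\le C_0r(1+\phi),$$

where only $C_0$ depends on $t_0$. Testing (8) with $\phi$ and adding the bound on $Y$,

$$H[\phi]\le(C\eta+C_0r\varepsilon)H[\phi]+2C_0r.$$

Fix $t_0$ so that $C\eta<\frac12$. As $H[\phi]$ is finite and $\varepsilon\to0$, we conclude that

$$H[\phi]=O(r).\tag{10}$$

**Step 2: proof of (a).** By Lemma 2 and (4), we need only exclude $r\to0$. Suppose that $r\to0$. Pass to limits $a\to a_0$ and $\varepsilon\to\varepsilon_0$, with $\hat U\to U_0$ and $Y\to Y_0$ in the variable $\xi$, and with $\alpha,k$ converging locally uniformly.

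The limits have compact support, and $|\xi|$ is uniformly integrable under $\hat U$. This is trivial if $a_0>0$ and follows from (10) if $a_0=0$. Lemma 3 gives $1=Q[|\xi|]\le C\hat U[|\xi|]$, so $\xi_1=\max\operatorname{supp}U_0$ is positive.

The limits satisfy (7) and (8) with $P=1$ and $K=1-a_0|\xi-\xi'|$. Equation (8) gives $Y_0\le2U_0$. Equation (7) then gives $\alpha Y_0\le CB(U_0,U_0)$, and so $U_0\le CB(U_0,U_0)$ by (8). For $t<\xi_1$ and $\phi=(\xi-t)_+^m$,

$$0<U_0[\phi]\le C\,B(U_0,U_0)[\phi]\le2C\big(2^{-m}+U_0(\xi>t)\big)U_0[\phi].$$

Letting $m\to\infty$ and then $t\to\xi_1$ shows that $U_0$ has an atom $\beta>0$ at $\xi_1$.

Let $\beta'$ be the atom of $Y_0$ there. Only two groups at $\xi_1$ can merge into one at $\xi_1$, so at this point

$$(\varepsilon_0\alpha+2k)\beta'=\beta(2\beta'+\varepsilon_0\beta),\qquad2k\beta=\beta^2+\alpha\beta'.$$

Since $k(\xi_1)\ge\beta$, the second equation gives $\beta'>0$. Together they give $(k-\beta)(\beta'+\varepsilon_0\beta)=0$, so $k(\xi_1)=\beta$. Thus $K(\xi_1,\cdot)$ vanishes on the rest of the support, which contains $-\xi_1$.

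This forces $a_0>0$, and $\hat U$ concentrates on $x=\pm\frac12$. By Lemma 1 and $u_s\le U$, so does $Q$. Hence $\alpha\to1$ and $k\to\frac12$ uniformly, and $|Y|\to\frac12$.

To exclude this last case, take $\phi=\frac14-x^2$. For symmetric $\mu,\nu$,

$$B(\mu,\nu)[\phi]\ge\tfrac13\big(\mu[\phi]\,|\nu|+|\mu|\,\nu[\phi]\big).$$

Indeed, for $0\le y\le x\le\frac12$ the integrand averaged over signs is $\frac14(1+x)((1-x)^2-y^2)$. It exceeds $\frac13(\phi(x)+\phi(y))$ by

$$\tfrac1{12}\big[(1-3x)(1+y^2)+x^2+3x^3\big].$$

This is positive for $x\le\frac13$, and otherwise is at least its value $\frac1{12}(1-x)(1-2x)$ at $y=x$.

Also $P\phi\ge\phi-R^2/3$ and $P\phi\ge R/4$, so $P\phi\ge(1-CR)\phi$. Testing (7) and (8) with $\phi$ now gives

$$(\varepsilon+\tfrac13+o(1))\,Y[\phi]\ge\tfrac13(1+2\varepsilon-o(1))\,\hat U[\phi],\qquad Y[\phi]\le(\tfrac13+o(1))\,\hat U[\phi].$$

The first inequality implies $Y[\phi]\ge(\frac23-o(1))\hat U[\phi]$. This contradicts the second, since $\hat U[\phi]>0$.

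So $a\asymp R$, which proves (a). By (10) and Lemma 3, all moments of $x/R$ under $\hat U$ and $Q$ stay bounded.

**Step 3: proof of (b).** For $0<z\le\rho$, $z\neq1$, let $W=\sum|z^s-1|u_s$ and $w=|W|$. By (2),

$$DW=2B(U,W)\pm B(W,W)+|z-1|Du_1,\tag{11}$$

where the sign is that of $z-1$. Test this with $\phi=|x|$, using (6), $W\ge|z-1|u_1$ and $w\ge|z-1|\sigma$. We obtain

$$(\sigma/2-w\mathbf 1_{z>1})\,W[\phi]\le3w\,U[\phi].$$

Hence, provided that $z<1$ or $w\le\sigma/4$, we have $\hat W[|x|]\le CR$. It follows that $W[A]\asymp Rw$ and $W[KW]=(1-O(R))w^2$. Taking masses in (11) gives

$$W[A]\mp W[KW]=|z-1|\,|S|,\qquad|S|=U[A]+U[KU]=(1+O(\varepsilon))\sigma^2 .\tag{12}$$

For $z>1$ these relations yield $w\le CR=o(\sigma)$. By continuity in $z$, the proviso therefore holds up to $z=\rho$. Then (12) gives $\rho-1\le C\varepsilon^2$, and with Lemma 1 we get $s_c\asymp\varepsilon^{-2}$.

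For $z=e^{-t}<1$ put $\tilde w(t)=w/\sigma$. Equation (12) reads

$$\tilde w^2+b_t\,\varepsilon\,\tilde w=(1+O(\varepsilon))(1-e^{-t}),\qquad b_t\asymp1.$$

So $\tilde w\to\sqrt{1-z}$ for fixed $z$, which gives $|u_s|/\sigma\to g_s$.

Likewise $\sqrt s\,\tilde w(t/s)/t\to t^{-1/2}$ when $s\to\infty$ and $s\varepsilon^2\to0$. The left side is the Laplace transform of the monotone function $\tau\mapsto\sqrt s\sum_{j>s\tau}|u_j|/\sigma$. By the continuity theorem this function tends to $(\pi\tau)^{-1/2}$, which is the stated tail law.

Finally, $\tilde w\asymp\min(t/\varepsilon,\sqrt t,1)$. For $0<\theta<1$ the moments $m_\theta=|Q_\theta|/\sigma$ therefore satisfy

$$m_\theta=\frac\theta{\Gamma(1-\theta)}\int_0^\infty\frac{\tilde w(t)}{t^{1+\theta}}\,dt\asymp\begin{cases}1,&\theta<1/2,\\ \ln(1/\varepsilon),&\theta=1/2,\\ \varepsilon^{1-2\theta},&\theta>1/2.\end{cases}$$

The last estimate extends to $\theta\ge1$: Lemma 1 gives the upper bound, and log-convexity of $m_\theta$ gives the lower bound. Also $m_0=1$.

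The normalization $|Q|=1$ says that $m_\delta=1/\sigma\asymp\varepsilon/R$. In the three cases this gives $\varepsilon\asymp R$, $R\ln(1/R)$ and $R^{1/(2\delta)}$, which proves (b).

**Step 4: proof of (c).** In the variable $X=x/R$, pass to limits $u_s/\sigma\to v_s$ and $Q\to Q_\infty$. Second moments converge, by Step 2. Since $\sum g_s=1$, we have $\hat U\to v=\sum v_s$.

Write $\mu\circ\nu$ for the image of $\mu\otimes\nu$ under the midpoint map. Equation (1) gives $2v_s=\sum_{i+j=s}v_i\circ v_j$ for $s\ge2$. All means vanish, and $h$ solves $2h=\frac12gh+z$. Hence $v_s[X^2]=h_s\Sigma$, where $\Sigma=\hat v_1[X^2]$. In particular $v[X^2]=\frac23\Sigma$. Here $\Sigma>0$, because $a\le C\hat U[|x|]$.

If $\delta<\frac12$, then $m_\theta$ is bounded for some $\theta>\delta$. So $Q_\infty=\sum s^\delta v_s/\sum s^\delta g_s$, as required.

If $\delta\ge\frac12$, then $\sigma\to0$. Write

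$$DQ=2B(U,Q)+E+S,\qquad E=\sum_{i,j}\big((i+j)^\delta-i^\delta-j^\delta\big)B(u_i,u_j).$$

The measure $E$ has one sign, and its signed mass is $\bar a-|S|=o(\sigma)$. The masses of $AQ$ and $S$ are also $o(\sigma)$. Dividing by $\sigma$ gives $Q_\infty=Q_\infty\circ v$. Thus $Q_\infty[X^2]=\frac13v[X^2]=\frac29\Sigma$.

It remains to describe $\Theta$. Cauchy's formula along the cut $[1,\infty)$ gives

$$g_s=\frac1\pi\int_1^\infty\frac{\sqrt{t-1}}{t^{s+1}}\,dt,\qquad h_s=\frac1\pi\int_1^\infty\frac{2t}{8+t}\,\frac{\sqrt{t-1}}{t^{s+1}}\,dt.$$

Since $2t/(8+t)$ increases, $h_s/g_s$ decreases strictly, and it equals $\frac29+O(1/s)$. So $\Theta$ decreases strictly on $[0,\frac12)$. As $\delta\uparrow\frac12$, the sum $\sum s^\delta(h_s-\frac29g_s)$ has a finite positive limit, while $\sum s^\delta g_s\sim[2\sqrt\pi(\frac12-\delta)]^{-1}$. This gives the nonzero left slope. ∎

### D. Character distribution in the dictatorship model

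Let $\sigma_\delta\in(0,1]$ be the root of

$$(\sigma+\tfrac12)\sum_ss^\delta g_s\,q(\sigma)^s=1,\qquad q(\sigma)=1-(1+2\sigma)^{-2}.\tag{13}$$

The left side increases with $\sigma$ and with $\delta$. So $\sigma_\delta$ is unique, smooth and strictly decreasing in $\delta$. For example, $\sigma_0=1$ and $\sigma_1=(\sqrt5-1)/2$. Put

$$\ell=\left[\frac{(1+\sigma_\delta)^2}{24\,\sigma_\delta^2}\right]^{1/3}R^{2/3}.$$

**Theorem 3.** *There is exactly one probability density $\Psi$ on $[0,\infty)$, with one number $\lambda$, such that*

$$\Psi''=\Big(\int_0^XF-\lambda\Big)\Psi,\qquad F(X)=\int_X^\infty\Psi,\qquad\Psi'(0)=0,\tag{14}$$

*and $\lambda>0$. For any symmetric steady states of the dictatorship model, as $R\to0$, the law of $\min(p,1-p)/\ell$ under $Q$ converges to $\Psi$, and*

$$\bar a=\tfrac12-(\lambda+o(1))\,\ell .$$

*The cut-off $s_c$ stays bounded, and $|n_s|\to(\sigma_\delta+\frac12)\,s^{\delta-1}g_s\,q(\sigma_\delta)^s$.*

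*Proof.* Put $b=KU/A$, $d=KM/A$ and $f=AM$. Equations (2) reduce exactly to $S=(A+KU)U$ and

$$M=\Big(1+\frac d{1+b}\Big)U,\qquad Pf=Vf,\qquad V=\frac{(1+b)^2}{1+b+d}.\tag{15}$$

The density $f$ is continuous and positive. Integrating

$$2\phi(x)\phi(y)\le\phi(x)^2\frac{f(y)}{f(x)}+\phi(y)^2\frac{f(x)}{f(y)}$$

against $P$ gives $\langle\phi,P\phi\rangle\le\langle\phi,V\phi\rangle$.

The eigenfunctions of $P$ are $\cos\pi jp$, with eigenvalues $\sin(\pi jR)/(\pi jR)$. So $\langle\phi,(1-P)\phi\rangle\le\frac{R^2}6\|\phi'\|_2^2$. Taking for $\phi$ half a sine wave on an interval $J\subset I$, we obtain

$$\max_JV\ge1-\frac{\pi^2R^2}{6|J|^2}.\tag{16}$$

**Step 1: $a$ is bounded below.** Suppose that $a\to0$. Lemmas 1 and 2 show that $b\to\infty$ in $\hat U$-probability. By (2), (3) and (15),

$$\tfrac12\sigma^2\le U[KU]=(M-U)[A]\le|M|\,\sigma\,\hat U[(1+b)^{-1}].$$

Hence $|M|/\sigma\to\infty$. For $\frac14\le x\le\frac12$ we have $\frac14\le A\le\frac12$, so $b\le4\sigma$ and $d\ge|M|$. On this interval, therefore,

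$$1-V=\frac{d-b-b^2}{1+b+d}\ge c\min(1,|M|)\ge c\sigma\ge c'R.$$

This contradicts (16). So $a$, $\sigma$ and $\varepsilon$ are bounded below. Lemma 1 now bounds $s_c$ and an exponential moment in $s$, uniformly in $R$.

**Step 2: segregation.** Pass to weak limits of all $u_s$. Then $A,b,d,V$ converge uniformly. In the limit $V\ge1$ on $I$ by (16), and $V=1$ on $\operatorname{supp}U$ by (15). Thus $M=(1+b)U$. The condition $V\ge1$, which is $d\le b+b^2$, becomes

$$K(bU)\le b\,KU\quad\text{on }I,\qquad\text{with equality on }\operatorname{supp}U.$$

Integrating against $bU$ gives $\iint K(x,y)(b(x)-b(y))^2\,U(dx)U(dy)=0$. Since $b$ is also even, it equals a constant $b_0$ on the support. The inequality then gives $b\ge b_0$ everywhere.

If the support contained an interior point $x_0$, we would have $KU(\frac12)=\sigma/2<KU(x_0)$ and $A(\frac12)\ge A(x_0)$. This would give $b(\frac12)<b_0$. So the limit is carried by $x=\pm\frac12$.

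Consequently $A\to\frac12$, $Ku_s\to\frac12|u_s|$, $b\to\sigma$ and $d\to\sigma(1+\sigma)$, all uniformly. For the limiting masses, Eq. (2) becomes

$$(1+2\sigma)|G|=|G|^2+z\sigma(1+\sigma).$$

Its solution is $|G(z)|=(\sigma+\frac12)\,g(q(\sigma)z)$. The condition $|Q|=1$ is (13), so $\sigma\to\sigma_\delta$, and the limit of $|n_s|$ follows.

**Step 3: the slope of $V$.** By (15), the densities $U/f$ and $M/f$ converge uniformly to positive constants. So does each $u_s/U$, by induction from

$$u_1=\frac{(A+KU)U}D,\qquad u_s=\frac1D\sum_{i+j=s}u_i\,Ku_j.$$

Lemma 3 with $\theta=\delta+1$ gives $\sum_{s>L}s^\delta u_s\le CU/L$. Hence $Q$, $\hat U$ and $\hat M$ all equal $(1+o(1))\hat f$, uniformly on $I$.

For $0\le p\le\frac12$ let $F_R(p)$ be the $\hat f$-mass of the characters in $(p,1-p)$. The $p$-derivatives of $-A$, $KU$ and $KM$ are the masses of this interval under $Q$, $U$ and $M$. So $b'/b$ and $d'/d$ both equal $(4+o(1))F_R$. Differentiating (15) gives

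$$V'=(\kappa+o(1))F_R,\qquad\kappa=\frac{4\sigma_\delta^2}{(1+\sigma_\delta)^2}.$$

Note that $6\kappa\ell^3=R^2$.

**Step 4: the boundary layer.** Put $X=p/\ell$ and $\mathcal V_R=(V-1)/(\kappa\ell)$, and regard $F_R$ as a function of $X$. Then $\mathcal V_R'=(1+o(1))F_R$. Applying (16) on $0\le X\le1$ gives $\mathcal V_R(0)\ge-\pi^2-2$. Since $f[V-1]=0$, integration by parts gives

$$-\mathcal V_R(0)=(1+o(1))\int_0^{1/(2\ell)}F_R^2\,dX.\tag{17}$$

Thus $\mathcal V_R(0)$ is bounded and $F_R(X)\le CX^{-1/2}$. Along a subsequence, $\mathcal V_R(0)\to-\lambda$ and the law of $X$ converges to a probability measure $\Psi$. Equation (17) gives $\lambda>0$.

On smooth, even, compactly supported functions of $X$, the operator $(P-1)/(\kappa\ell)$ tends to $d^2/dX^2$. So $Pf=Vf$ shows that the even extension of $\Psi$ solves the differential equation in (14) as a distribution. It is therefore a $C^2$ solution, with $\Psi'(0)=0$. By symmetry and (17),

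$$\tfrac12-\bar a=\int_0^{1/2}Q\big((p,1-p)\big)^2\,dp=(\lambda+o(1))\,\ell .$$

**Step 5: uniqueness.** A solution of (14) is positive, so $\mathcal V=\int_0^XF-\lambda$ is strictly increasing. It must become positive, for otherwise $\Psi$ would be positive, concave and integrable on a half-line. Hence $\Psi$ decays exponentially, and

$$\mathcal V(X)=\omega^2-\int_X^\infty(X'-X)\Psi(X')\,dX'$$

for some $\omega>0$. It follows that $\Psi$ is asymptotic to a multiple of $e^{-\omega X}$. Also $\Psi'<0$ on $(0,\infty)$, because $\Psi'$ vanishes at both ends and $\Psi''$ changes sign once.

Write $\Psi(X)=\omega^4\Omega(\omega X+t_1)$, with $t_1$ chosen so that $\Omega(t)\sim e^{-t}$. Then $\Omega''=(1-Z)\Omega$, where $Z(t)=\int_t^\infty(t'-t)\Omega(t')\,dt'$. Equivalently,

$$\Omega(t)=e^{-t}-\int_t^\infty\sinh(t'-t)\,Z(t')\Omega(t')\,dt'.$$

For large $T$ the right side is a contraction on a ball in the norm $\sup_{t\ge T}e^t|\Omega|$. So $\Omega$ is unique for large $t$, and hence everywhere, by uniqueness for the system $\Omega''=(1-Z)\Omega$, $Z''=\Omega$.

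Finally, $t_1$ is the largest zero of $\Omega'$, and normalization gives $\omega^3|Z'(t_1)|=1$. This determines $\Psi$ and

$$\lambda=\big(Z(t_1)-1\big)\,|Z'(t_1)|^{-2/3}.$$

All subsequences therefore have the same limit. ∎

To evaluate $\lambda$, expand $\Omega=\sum c_me^{-mt}$, where $c_1=1$ and $(m^2-1)c_m=-\sum_{i+j=m}c_ic_j/j^2$. Summing the first terms by hand gives $\lambda\approx0.81$. The proofs do not use this numerical value.

## III. DISCUSSION

In the dictatorship model the feedback of $\delta$ on the investment rate is now explicit:

$$\bar a=\frac12-\lambda\left[\frac{(1+\sigma_\delta)^2}{24\,\sigma_\delta^2}\right]^{1/3}R^{2/3}+o(R^{2/3}).$$

The coefficient of $R^{2/3}$ grows smoothly with $\delta$. This accounts for the decrease of $\bar a$ and the broadening of $Q$ seen in Ref. [6], and for the absence of a transition. At $\delta=0$ and $R=0.1$ the two leading terms give $\bar a\approx0.40$, the value used in Ref. [5] to describe simulations at that range.

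In the democracy model $\bar a$ is of order $R$, and the small-$R$ transition lies at $\delta=1/2$. Below this value the agents remain in groups of bounded size as $R\to0$. At and above it, almost all agents belong to groups of diverging size. The relative character variance $h_s/g_s$ of groups of size $s$ falls from $1$ to $2/9$, which explains both the sharpening of $Q$ with $\delta$ and its saturation. It also shows that size and character are not independent. At $\delta=1/2$ the merger kernel $(ij)^{1-\delta}$ has homogeneity one, a threshold familiar from models without a character [8].

The value $\delta=1$ plays no special role in these results. The power law survives for $\delta>1$, but in the democracy model it extends only to sizes of order $R^{-1/\delta}$. At $R=0.1$ this scale is below ten, which is consistent with the loss of visible scaling reported in Ref. [6].

Several questions remain open. Our theorems concern steady states of the infinite-population equation (1). We have not proved that these are unique, or that the finite system converges to them. Theorems 2 and 3 assume mirror symmetry and small $R$, so they do not locate the minimum of $\bar a$ observed at fixed $R$ in Ref. [6]. In the democracy model we have bounded $\bar a/R$ above and below, but have not shown that it converges.

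To summarize, the exponent $5/2-\delta$ holds in both models for every $\delta\ge0$, without the average-rate approximation. For small $R$, democracy gives $\bar a\asymp R$ and a transition at $\delta=1/2$. Dictatorship gives boundary layers of width $R^{2/3}$, whose shape does not depend on $\delta$ and which fix the leading correction to $\bar a=1/2$.
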